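# Space–time sampling with Gaussian kernels in every dimension: a nodal criterion and universal sets at the Landau rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zlotnikov characterized the uniformly discrete sets in the plane that stably sample all bandlimited $L^2$ functions convolved with a two-parameter family of Gaussians. We extend the characterization to every dimension and every $p\in[1,\infty]$, which his paper left open. We also treat the one-parameter heat kernel and general convolution semigroups, and we determine the critical bandwidth of each set. We then construct a single small perturbation of $\mathbb Z^d$ on which any $N$ distinct Gaussians stably sample every compact spectrum of measure less than $(2\pi)^dN$. The constant $(2\pi)^dN$ is optimal.

## 1. Introduction

### 1.1. Notation

We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and call $\operatorname{supp}\hat f$ the spectrum of $f$. For a compact set $K\subset\mathbb R^d$, let $|K|$ be its measure and $K_\eta$ its closed $\eta$-neighbourhood. Let $PW^p_K$ be the space of $f\in L^p(\mathbb R^d)$ with spectrum in $K$.

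A set $\Lambda$ is *uniformly discrete* (u.d.) if the distances between its points are bounded below by a positive constant. We write $\|g\|_{p,\Lambda}$ for the $\ell^p$ norm of $g|_\Lambda$.

Sets $\Lambda_n$ *converge weakly* to $\Gamma$ if the following holds for every ball $B$, every $\varepsilon>0$ and all large $n$: the set $\Lambda_n\cap B$ lies within $\varepsilon$ of $\Gamma$, and $\Gamma\cap B$ lies within $\varepsilon$ of $\Lambda_n$. The collection of weak limits of translates of $\Lambda$ is denoted by $W(\Lambda)$. It may contain the empty set.

### 1.2. Previous results

Consider the inequalities
$$
\|f\|_p\asymp\Big(\int_I\sum_{\lambda\in\Lambda}|f*G_\alpha(\lambda)|^p\,d\alpha\Big)^{1/p},\qquad f\in PW^p_K, \tag{1}
$$
with the usual modification for $p=\infty$.

On the line, Lu and Vetterli [LV] showed that suitable periodic nonuniform sets sample the heat flow below the Nyquist density; see also [AGH]. Ulanovskii and Zlotnikov [UZ] treated $d=1$, $p=2$ for a class of even kernels. They proved that (1) holds for all bandwidths if and only if no element of $W(\Lambda)$ is empty or lies in an arithmetic progression.

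The best result I know in higher dimensions is the following. (See [ACKM] for a recent survey of the area.)

**Theorem (Zlotnikov [Z]).** *Let $d=p=2$ and $G_\alpha(x)=e^{-\alpha_1x_1^2-\alpha_2x_2^2}$, and let $I$ be an open rectangle with compact closure in $(0,\infty)^2$. A u.d. set $\Lambda$ satisfies (1) for all squares $K=[-\sigma,\sigma]^2$ if and only if no element of $W(\Lambda)$ is empty or lies on a curvilinear lattice*
$$
r_1\cos(\xi_1x_1+\xi_2x_2+t_1)=r_2\cos(-\xi_1x_1+\xi_2x_2+t_2).
$$

It is understood here that the equation does not hold identically. Section 5 of [Z] remarks that for $d>2$ the method applies to $p=\infty$ and to sufficiently large $p$, and it leaves the full range open. That method needs bandlimited windows with $\Phi(0)=1$ and $\|\nabla\Phi\|_p\to0$. By the Sobolev inequality these do not exist for $p<d$, so the method misses the frame case $p=2$ whenever $d\ge3$. The characterization in [Z] also needs one parameter per coordinate, so it does not cover the heat equation even in the plane.

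For classical sampling, Olevskii and Ulanovskii [OU1] and Matei and Meyer [MM] constructed *universal* sets. These have density $1$ and sample $PW^2_K$ for every compact $K$ with $|K|<(2\pi)^d$. This is optimal by Landau's theorem [L].

### 1.3. New results

We consider two families of Gaussians. For each we define spectra $K^\sigma$ and *waves* of frequency $k\ge0$.

**(D) Diagonal Gaussians.** Here $G_\alpha(x)=\exp(-\sum_j\alpha_jx_j^2)$ with $\alpha\in(0,\infty)^d$, and $K^\sigma=[-\sigma,\sigma]^d$. A wave of frequency $k$ is a nonzero function
$$
u(x)=\sum_{e\in\{\pm1\}^d}c_e\exp\Big(i\sum_je_j\xi_jx_j\Big),\qquad \xi\in\mathbb R^d,\quad \max_j|\xi_j|=k.
$$

**(H) The heat kernel.** Here $G_\alpha(x)=e^{-\alpha|x|^2}$ with $\alpha\in(0,\infty)$, and $K^\sigma=\{|\xi|\le\sigma\}$. A wave of frequency $k$ is a nonzero bounded solution of $\Delta u+k^2u=0$.

In both cases, $I$ is any relatively compact subset of the parameter domain with positive Lebesgue measure. Put
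$$
\sigma_*(\Lambda)=\inf\{k:\ \text{some wave of frequency }k\text{ vanishes on some }\Gamma\in W(\Lambda)\}\in[0,\infty].
$$

**Theorem 1.** *Let $d\ge1$, $1\le p\le\infty$ and $\sigma>0$, and let $\Lambda\subset\mathbb R^d$ be u.d. In both cases (D) and (H), inequality (1) with $K=K^\sigma$ holds if $\sigma<\sigma_*(\Lambda)$ and fails if $\sigma>\sigma_*(\Lambda)$. For $p=\infty$ it also fails if $\sigma=\sigma_*(\Lambda)$.*

*In particular, (1) holds for all $\sigma$ if and only if no element of $W(\Lambda)$ lies in the zero set of a wave.*

The real and imaginary parts of a wave are waves or zero. In case (D) with $d=2$, the zero sets of real waves are exactly the curvilinear lattices. So the last assertion of Theorem 1, in case (D) with $d=p=2$, is Zlotnikov's theorem. We deduce Theorem 1 from a criterion for general convolution semigroups, Theorem 6.

The second result replaces the continuum of kernels by the optimal finite number. For a real quadratic form $q$, let $e^{-q(D)}$ be the Fourier multiplier with symbol $e^{-q(\xi)}$. Up to a constant factor, convolution with any centred Gaussian has this form. Let $D^-(\Lambda)=\liminf_{R\to\infty}\inf_x\#(\Lambda\cap B(x,R))/|B(x,R)|$.

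**Theorem 2.** *Let $d\ge1$ and $0<\delta<1/2$.*

*(a) There is a set $\Lambda=\{k+v(k):k\in\mathbb Z^d\}$ with $\sup|v|\le\delta$ that has the following property. For every $N\ge1$, any $N$ distinct real quadratic forms $q_1,\dots,q_N$, every compact $K$ with $|K|<(2\pi)^dN$, and every $p\in[1,\infty]$,*
$$
\|f\|_p\asymp\sum_{l=1}^N\|e^{-q_l(D)}f\|_{p,\Lambda},\qquad f\in PW^p_K. \tag{2}
$$

*(b) If a u.d. set $\Lambda$ satisfies (2) with $p=2$, then $|K|\le(2\pi)^dN\,D^-(\Lambda)$.*

For example, take $q_l=t_l|\xi|^2$. Then one fixed array of sensors, read at any $N$ distinct times, recovers the heat flow for spectra $N$ times as large as a single reading permits. By dilation, the array can have any prescribed positive density. The case $N=1$, $p=2$ recovers the existence of the universal sets of [OU1, MM]. Proposition 7 gives explicit periodic sets that work at all bandwidths, and Proposition 9 gives explicit periodic sets for a fixed $K$ and $N$.

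The constants in these results come from compactness and are not effective. Theorem 1 does not decide the case $\sigma=\sigma_*$, $p<\infty$. The behaviour there can differ from $p=\infty$: in case (D) we have $\sigma_*(\mathbb Z^d)=\pi$, and (1) holds for $\sigma=\pi$, $p=2$ by Shannon's theorem.

**Sources of the methods.** Weak limits, and the duality argument for Theorem 6(c), go back to Beurling [B]. The eigenfunction criterion is an analogue of the Hautus test [H]; for finite-dimensional versions in dynamical sampling see [ACMT, T]. The passage between exponents combines the windowing of [OU2, UZ, Z] with a commutator estimate in the style of Sjöstrand [S]; compare [ABK]. Successive periodic perturbations were used to build universal sets in [OU1]. The proof of Theorem 2(b) adapts the argument of Nitzan and Olevskii [NO].

## 2. Three lemmas

### 2.1. Standard facts

Let $Q=[-\frac12,\frac12]^d$. Let $\mathcal W$ be the space of continuous functions $g$ with $\|g\|_{\mathcal W}=\sum_{k\in\mathbb Z^d}\sup_{k+Q}|g|<\infty$. Every $f\in PW^p_K$ satisfies $f=\kappa*f$, where $\kappa$ is a Schwartz function with $\hat\kappa=1$ near $K$. This gives the first two of the following standard facts.

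**(P1)** For each $R>0$, the function $y\mapsto\sup_{y+RQ}|f|$ has $L^p$ norm at most $C_{K,R}\|f\|_p$. Hence $PW^p_K\subset PW^\infty_K$ and $PW^1_K\subset\mathcal W$ continuously, and $\|f\|_{p,\Lambda}\le C\|f\|_p$ for u.d. $\Lambda$. In particular, the upper sampling bounds in (1) and (2) always hold.

**(P2)** A bounded sequence in $PW^\infty_K$ has a subsequence that converges locally uniformly to an element of $PW^\infty_K$. Convolution with an $L^1$ function preserves bounded, locally uniform convergence.

**(P3)** Every sequence of translates of a u.d. set $\Lambda$ has a weakly convergent subsequence. Each $\Gamma\in W(\Lambda)$ is u.d. and satisfies $W(\Gamma)\subset W(\Lambda)$. If continuous functions $g_n$ converge locally uniformly to $g$, $\Gamma_n\to\Gamma$ weakly, and $\|g_n\|_{\infty,\Gamma_n}\to0$, then $g|_\Gamma=0$.

For an open set $\Omega\subset\mathbb R^d$, let $A(\Omega)$ be the algebra of functions $m$ such that $\chi m$ is the Fourier transform of an $L^1$ function for every $\chi\in C_c^\infty(\Omega)$. It contains $C^\infty(\Omega)$.

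Given a compact $K\subset\Omega$, choose such a $\chi$ equal to $1$ near $K$, and call $\varphi=\mathcal F^{-1}(\chi m)$ the *kernel* of $m$. For bounded $f$ with spectrum in a small neighbourhood of $K$, put $m(D)f=\varphi*f$. This does not depend on $\chi$ and is multiplicative in $m$. The operator $m(D)$ commutes with translations and does not enlarge spectra.

Throughout Sections 2 and 3, $\Lambda$ is u.d. and $K\subset\Omega$ is compact.

### 2.2. Stability or an eigenfunction

**Lemma 3.** *Let $m_1,m_2,\ldots\in A(\Omega)$, with repetitions allowed. For $\Gamma\in W(\Lambda)$ put*
$$
\mathcal N(\Gamma)=\{f\in PW^\infty_K:\ (m_l(D)f)|_\Gamma=0\text{ for all }l\}.
$$

*(i) If all the spaces $\mathcal N(\Gamma)$ are zero, then there are $n$, $\eta>0$ and $C_0$ such that*
$$
\|f\|_\infty\le C_0\sum_{l=1}^n\|m_l(D)f\|_{\infty,\Lambda},\qquad f\in PW^\infty_{K_\eta}. \tag{3}
$$

*(ii) Suppose some $\mathcal N(\Gamma)$ is nonzero. Let $a_1,\dots,a_J\in A(\Omega)$ be such that every $a_j(D)$ preserves every $\mathcal N(\Gamma)$. Then some $\mathcal N(\Gamma')$, $\Gamma'\in W(\Lambda)$, contains a nonzero joint eigenfunction of $a_1(D),\dots,a_J(D)$.*

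*Proof.* (i) Suppose not. For all large $n$ there is $f_n\in PW^\infty_{K_{1/n}}$ with $\|f_n\|_\infty=1$ and $\sum_{l\le n}\|m_l(D)f_n\|_{\infty,\Lambda}\le1/n$. Choose $x_n$ with $|f_n(x_n)|\ge1/2$. Along a subsequence, $f_n(\cdot+x_n)\to g$ locally uniformly and $\Lambda-x_n\to\Gamma$ weakly. The spectrum of $g$ lies in $\bigcap_nK_{1/n}=K$, and $g(0)\ne0$. By (P2) and (P3), $g\in\mathcal N(\Gamma)$, a contradiction.

(ii) We add one eigenvalue equation at a time. Suppose that, for some $\Gamma\in W(\Lambda)$ and some $\zeta_1,\dots,\zeta_{j-1}\in\mathbb C$, the Banach space
$$
X=\{f\in\mathcal N(\Gamma):\ a_b(D)f=\zeta_bf\text{ for }b<j\}
$$
is nonzero. For $j=1$ this is the hypothesis.

The operator $a_j(D)$ maps $X$ boundedly into itself. Any boundary point $\zeta_j$ of its spectrum on $X$ is an approximate eigenvalue. So there are $f_n\in X$ with $\|f_n\|_\infty=1$ and $\|a_j(D)f_n-\zeta_jf_n\|_\infty\to0$.

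Choose $x_n$ with $|f_n(x_n)|\ge1/2$. Along a subsequence, $f_n(\cdot+x_n)\to g\ne0$ and $\Gamma-x_n\to\Gamma'\in W(\Lambda)$. By (P2) and (P3), $g\in\mathcal N(\Gamma')$ and $a_b(D)g=\zeta_bg$ for all $b\le j$. This completes the induction. ∎

### 2.3. Localization

Fix a Schwartz function $w$ with spectrum in the unit ball, $w(0)=1$, and $|w|\ge1/2$ on $Q$. For any function $h$, write $h_{\varepsilon,y}(x)=h(\varepsilon(x-y))$. The functions $h^a=w-w(\cdot+a)$ satisfy $\|h^a\|_{\mathcal W}\le C_w\min(1,|a|)$. For $\varphi\in L^1$ put
$$
\tau_\varphi(\varepsilon)=C_w\int|\varphi(s)|\min(1,\varepsilon|s|)\,ds.
$$
Then $\tau_\varphi(\varepsilon)\to0$ as $\varepsilon\to0$, uniformly for $\varphi$ in a compact subset of $L^1$.

The next lemma compares the windowing error with a norm of $f$ adapted to the scale $1/\varepsilon$. This choice of norm removes the restriction on $p$ in [Z].

**Lemma 4.** *Let $f$ be bounded and continuous, $\varphi\in L^1$, and $p_1,p_2\in[1,\infty]$. Put*
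$$
\Phi(y)=\|f\|_{L^{p_1}(y+\varepsilon^{-1}Q)},\qquad R_y=\varphi*(w_{\varepsilon,y}f)-w_{\varepsilon,y}\,(\varphi*f).
$$
*Then $\Phi(y)\le2\|w_{\varepsilon,y}f\|_{p_1}$, and*
$$
\big\|\,\|R_y\|_{p_1}\big\|_{L^{p_2}(dy)}\le\tau_\varphi(\varepsilon)\|\Phi\|_{p_2}.
$$
*For $p_2=\infty$ the norms in $y$ are suprema.*

*Proof.* The first assertion holds because $|w|\ge1/2$ on $Q$. For the second, note that
$$
R_y(x)=\int\varphi(s)\,\big((h^{\varepsilon s})_{\varepsilon,y}f\big)(x-s)\,ds.
$$
Splitting $\mathbb R^d$ into the cubes $y+\varepsilon^{-1}(k+Q)$ gives
$$
\|R_y\|_{p_1}\le\int|\varphi(s)|\sum_{k\in\mathbb Z^d}\Big(\sup_{k+Q}|h^{\varepsilon s}|\Big)\Phi(y+k/\varepsilon)\,ds.
$$
Now take the $L^{p_2}$ norm in $y$ and apply Minkowski's inequality. ∎

**Lemma 5.** *If (3) holds, then for every $p\in[1,\infty]$,*
$$
\|f\|_p\le C\sum_{l=1}^n\|m_l(D)f\|_{p,\Lambda},\qquad f\in PW^p_{K_{\eta/2}}.
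$$

*Proof.* Let $\varphi_l$ be the kernel of $m_l$, formed with $\chi=1$ near $K_\eta$. Fix $\varepsilon\le\eta/2$ so small that $2C_0\sum_l\tau_{\varphi_l}(\varepsilon)\le1/2$. We use Lemma 4 with $(p_1,p_2)=(\infty,p)$, writing $R^l_y$ for the error term of $\varphi_l$.

The function $w_{\varepsilon,y}f$ belongs to $PW^\infty_{K_\eta}$. Hence (3) gives
$$
\Phi(y)\le2C_0\sum_l\Big(\|w_{\varepsilon,y}\,m_l(D)f\|_{p,\Lambda}+\|R^l_y\|_\infty\Big),
$$
where we have bounded the $\ell^\infty$ norm by the $\ell^p$ norm. Taking $L^p$ norms in $y$, we obtain
$$
\|\Phi\|_p\le2C_0\,\varepsilon^{-d/p}\|w\|_p\sum_l\|m_l(D)f\|_{p,\Lambda}+\tfrac12\|\Phi\|_p.
$$
By (P1), $\|\Phi\|_p<\infty$, so the last term can be absorbed. Finally, $|f|\le\Phi$. ∎

## 3. The criterion for convolution semigroups

Let $\psi=(\psi_1,\dots,\psi_r)\in A(\Omega)^r$. Choose $\tilde\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\operatorname{supp}\chi$. The series $\chi e^{-t\cdot\psi}=\sum_n\chi\,(-t\cdot\tilde\chi\psi)^n/n!$ shows that $e^{-t\cdot\psi}\in A(\Omega)$, and that its kernel $\varphi_t$ is an entire $L^1$-valued function of $t\in\mathbb C^r$. Put $U_t=e^{-t\cdot\psi(D)}$.

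Let $\nu$ be a nonzero finite positive measure on $\mathbb R^r$ with compact support $T$. Say that $\Lambda$ is *$p$-stable on $K$* if
$$
\|f\|_p\le C\,\big\|\,\|U_tf\|_{p,\Lambda}\big\|_{L^p(d\nu(t))},\qquad f\in PW^p_K. \tag{4}
$$
For $p=\infty$, the norm in $t$ is the supremum over $T$, by continuity.

A *mode* is a nonzero bounded function with compact spectrum in $\Omega$ that is a joint eigenfunction of $\psi_1(D),\dots,\psi_r(D)$. A mode is *invisible* if it vanishes on some $\Gamma\in W(\Lambda)$.

**Theorem 6.**

*(a) Suppose that no nonzero entire function on $\mathbb C^r$ vanishes on $T$, and that no invisible mode has spectrum in $K$. Then there is $\eta>0$ such that $\Lambda$ is $p$-stable on $K_\eta$ for all $p\in[1,\infty]$. The same holds with $\nu$ replaced by counting measure on some finite subset of $T$.*

*(b) If some invisible mode has spectrum in the interior of $K$, then $\Lambda$ is not $p$-stable on $K$ for any $p\in[1,\infty]$.*

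*(c) If $K$ is convex, $0$ is an interior point of $K$, and some invisible mode has spectrum in $K$, then $\Lambda$ is not $\infty$-stable on $K$.*

No symmetry of the kernels is assumed, and no decay beyond integrability. The theorem covers fractional diffusion ($\psi=|\xi|^s$, $s>0$), diffusion with drift, and the Schrödinger flow ($\psi=i|\xi|^2$). For normal operators on Hilbert space, the reduction to finitely many times is known from [AHP].

*Proof of (a).* Let $(t_l)$ be a dense sequence in $T$, and take $m_l=e^{-t_l\cdot\psi}$ in Lemma 3. If $f\in\mathcal N(\Gamma)$ and $\gamma\in\Gamma$, then the entire function $t\mapsto U_tf(\gamma)$ vanishes on $T$, and hence identically. Setting $t=0$, and separately differentiating in $t$, we get
$$
f|_\Gamma=0\quad\text{and}\quad\psi_j(D)f\in\mathcal N(\Gamma)\qquad\text{for all }f\in\mathcal N(\Gamma),\ j\le r. \tag{5}
$$
If some $\mathcal N(\Gamma)$ were nonzero, Lemma 3(ii) would therefore produce an invisible mode with spectrum in $K$. So Lemmas 3(i) and 5 apply. For some $n$ and $\eta>0$, independent of $p$,
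$$
\|f\|_p\le C_1\sum_{l=1}^n\|U_{t_l}f\|_{p,\Lambda},\qquad f\in PW^p_{K_\eta}.
$$
This proves the assertion about finite subsets of $T$.

By (P1) and the continuity of $t\mapsto\varphi_t$, each $t_l$ has a neighbourhood $O_l$ such that
$$
\|U_{t_l}f\|_{p,\Lambda}\le\|U_tf\|_{p,\Lambda}+\frac{\|f\|_p}{2nC_1},\qquad t\in O_l,\ f\in PW^p_{K_\eta}.
$$
Since $t_l\in T$, we have $\nu(O_l)>0$. Average over $O_l$ with respect to $\nu$, sum over $l$, and apply Hölder's inequality. This gives (4) on $K_\eta$.

*A step common to (b) and (c).* Assume (4). Let $u$ be a mode with spectrum in $K$ that vanishes on $\Gamma\in W(\Lambda)$, and let $\Lambda_n=\Lambda-x_n\to\Gamma$ weakly. Each $U_tu$ is a multiple of $u$, so it also vanishes on $\Gamma$. We claim that
$$
\|f\|_p\le C'\sup_{t\in T}\|U_tf\|_{p,\Gamma},\qquad f\in PW^1_K. \tag{6}
$$
By translation invariance, (6) holds with $\Lambda_n$ in place of $\Gamma$, with $C'$ independent of $n$.

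For continuous $g$ of compact support, $\|g\|_{p,\Lambda_n}\to\|g\|_{p,\Gamma}$. All these seminorms are bounded by a fixed multiple of $\|g\|_{\mathcal W}$. So the convergence holds on all of $\mathcal W$, uniformly on compact subsets. By (P1), $\{U_tf:t\in T\}$ is compact in $\mathcal W$. This proves (6).

*Proof of (b).* For small $\varepsilon$ and any $y$, the function $f=w_{\varepsilon,y}u$ lies in $PW^1_K$. Apply Lemma 4 to $u$ and $\varphi_t$, now with $(p_1,p_2)=(p,\infty)$. We have $0<\|\Phi\|_\infty<\infty$. Choose $y$ with $\Phi(y)\ge\frac12\|\Phi\|_\infty$. Then $\|f\|_p\ge\frac14\|\Phi\|_\infty$.

The error term $R_y=U_tf-w_{\varepsilon,y}U_tu$ has spectrum in $K$ and coincides with $U_tf$ on $\Gamma$. By (P1) and Lemma 4,
$$
\|U_tf\|_{p,\Gamma}\le C\|R_y\|_p\le C\tau_{\varphi_t}(\varepsilon)\|\Phi\|_\infty\le4C\tau_{\varphi_t}(\varepsilon)\|f\|_p,
$$
where $C$ is independent of $\varepsilon$ and $t$. Since $\sup_{t\in T}\tau_{\varphi_t}(\varepsilon)\to0$, this contradicts (6).

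*Proof of (c).* For $f\in PW^1_K$, the function $(t,\gamma)\mapsto U_tf(\gamma)$ lies in $C_0(T\times\Gamma)$. Fix $x_0$ with $u(x_0)\ne0$. By (6) with $p=\infty$ and the Hahn–Banach and Riesz theorems, there is a finite complex measure $\rho$ on $T\times\Gamma$ such that
$$
f(x_0)=\int U_tf(\gamma)\,d\rho(t,\gamma),\qquad f\in PW^1_K.
$$
Suppose $K$ contains the closed ball of radius $c>0$ about $0$. By convexity, $f_\varepsilon(x)=u((1-\varepsilon)x)\,w(c\varepsilon x)$ lies in $PW^1_K$ for $0<\varepsilon<1$. As $\varepsilon\to0$, we have $f_\varepsilon\to u$ and $U_tf_\varepsilon(\gamma)\to U_tu(\gamma)=0$, pointwise and boundedly. Dominated convergence gives $u(x_0)=0$, a contradiction. ∎

### Proof of Theorem 1

Take $\Omega=\mathbb R^d$. Let $\psi=(\xi_1^2,\dots,\xi_d^2)$ in case (D) and $\psi=|\xi|^2$ in case (H). Then $f*G_\alpha=c_\alpha U_tf$, where $t=1/(4\alpha)$ coordinatewise and $c_\alpha\asymp1$ on $I$.

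Let $\nu$ be the image of Lebesgue measure on $I$ under $\alpha\mapsto t$. Then (1) is equivalent to (4). The support of $\nu$ is compact and has positive Lebesgue measure, so no nonzero entire function vanishes on it.

The modes are exactly the waves. Clearly every wave is a mode. Conversely, $\psi_j(D)u=\zeta_ju$ means $(\psi_j-\zeta_j)\hat u=0$, so the spectrum of a mode lies in a level set of $\psi$. In case (H) this gives $\zeta=k^2\ge0$. In case (D) the spectrum lies in a finite set $\{(\pm\xi_1,\dots,\pm\xi_d)\}$. Thus $u$ is an exponential sum with polynomial coefficients, and these are constant because $u$ is bounded.

A wave of frequency $k$ has spectrum in $K^\sigma$ exactly when $k\le\sigma$, and in the interior of $K^\sigma$ exactly when $k<\sigma$. So parts (a) and (b) of Theorem 6 settle the cases $\sigma<\sigma_*$ and $\sigma>\sigma_*$.

Finally, let $\sigma=\sigma_*$. Some invisible wave has spectrum in $K^\sigma$, since otherwise part (a) would give stability at a bandwidth larger than $\sigma_*$. Hence part (c) applies. ∎

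## 4. Periodic sets

Let $\mathcal L$ be a lattice, and let $\omega_1,\dots,\omega_d$ be a basis of its dual $\mathcal L^*=\{\omega:\omega\cdot\ell\in2\pi\mathbb Z\text{ for all }\ell\in\mathcal L\}$. For $k\in\mathbb Z^d$ write $\omega(k)=\sum_ak_a\omega_a$. Let $\Lambda=F+\mathcal L$ with $F=\{x_1,\dots,x_M\}$, and put
$$
z_j=(e^{i\omega_1\cdot x_j},\dots,e^{i\omega_d\cdot x_j}).
$$

Call $F$ *generic* if the $dM$ coordinates of $z_1,\dots,z_M$ are algebraically independent over $\mathbb Q$. Almost every $F$ is generic, since we exclude only the zero sets of countably many nonzero trigonometric polynomials. For an explicit example, let the numbers $\omega_a\cdot x_j$ be square roots of distinct primes. This $F$ is generic by the Lindemann–Weierstrass theorem.

Here $W(\Lambda)$ consists of the translates of $\Lambda$, and every $\mathcal N(\Gamma)$ is invariant under translation by $\mathcal L$. So in Lemma 3(ii) we may include the translations by a basis of $\mathcal L$ among the operators $a_j(D)$. Their eigenvalues have modulus one, so a joint eigenfunction is a character times an $\mathcal L$-periodic function. After a translation we obtain the following.

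**(P4)** Under the hypotheses of Lemma 3(ii), the eigenfunction can be chosen in $\mathcal N(\Lambda)$ and of the form
$$
f(x)=\sum_{k\in S}c_ke^{i(\theta+\omega(k))\cdot x},\qquad S=\{k\in\mathbb Z^d:\theta+\omega(k)\in K\},\quad\theta\in\mathbb R^d.
$$
For such an $f$, the function $m(D)f$ vanishes on $\Lambda$ if and only if
$$
\sum_{k\in S}c_k\,m(\theta+\omega(k))\,z_j^k=0,\qquad j=1,\dots,M. \tag{7}
$$

### 4.1. The critical bandwidth

**Proposition 7.** *In case (D) or (H), let $\sigma_M$ be the infimum of those $\sigma$ for which some level set of $\psi$ in $K^\sigma$ contains $M+1$ points of one coset of $\mathcal L^*$. Then $\sigma_*(F+\mathcal L)\le\sigma_M$, with equality for generic $F$. In particular:*

1. *In case (D), $\sigma_*=\infty$ if $F$ is generic and $M\ge2^d$.*
2. *In case (H) with $d\ge2$ and $\mathcal L=\mathbb Z^d$, $\sigma_*<\infty$ for every finite $F$.*
3. *In case (H), suppose that the $\omega_a$ are orthogonal and the numbers $|\omega_a|^2$ are linearly independent over $\mathbb Q$. Then $\sigma_*=\infty$ if $F$ is generic and $M\ge2^d$.*

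*Proof.* Given $M+1$ frequencies in one level set and one coset, the $M$ equations (7) with $m=1$ have a nonzero solution supported on these frequencies. This solution is a wave vanishing on $\Lambda$. Hence $\sigma_*\le\sigma_M$.

Now let $F$ be generic, and suppose an invisible wave has spectrum in $K=K^\sigma$. It belongs to one of the spaces $\mathcal N(\Gamma)$ in the proof of Theorem 6(a). By (5) and (P4), some wave of the form in (P4) vanishes on $\Lambda$.

Suppose this wave has $n\le M$ nonzero coefficients, with indices $k_1,\dots,k_n$. Then $\det(z_j^{k_a})_{j,a\le n}=0$. This determinant is a nonzero Laurent polynomial with integer coefficients in the coordinates of the $z_j$, which contradicts genericity. So $n\ge M+1$, and $\sigma\ge\sigma_M$.

Assertion 1 follows because the level sets in case (D) have at most $2^d$ points. Assertion 2 follows because the circle $k_1^2+k_2^2=5^n$ contains $4(n+1)$ integer points.

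For assertion 3, the equation $|\theta+\omega(k)|^2=\sigma^2$ says that $\sum_a|\omega_a|^2k_a^2$ equals an affine function of $k\in\mathbb Z^d$. Apply a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ that sends $|\omega_a|^2$ to $1$ and the other $|\omega_b|^2$ to $0$. This shows that each $k_a^2$ agrees with an affine function on the set of integer solutions. So on that set every polynomial agrees with a combination of the $2^d$ squarefree monomials. The set therefore has at most $2^d$ points. ∎

Assertions 1 and 2 show that the criteria for (D) and (H) are different when $d\ge2$.

### 4.2. Finitely many Gaussians

We need a count of zeros, obtained from Rolle's theorem and the usual Schwartz–Zippel induction.

**Lemma 8.** *Let $g=\sum_{l=1}^Nb_le^{q_l}\not\equiv0$, where $b_l\in\mathbb R$ and the $q_l$ are real polynomials of degree at most $2$ on $\mathbb R^d$. Then $g$ has at most $d\,2^NH^{d-1}$ zeros in any product $S_1\times\dots\times S_d$ with all $\#S_a\le H$.*

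*Proof.* Let $d=1$. We prove more generally that if the $b_l$ are real polynomials of degree less than $E$, then $g$ has fewer than $(2^N-1)E$ real zeros. This is clear for $N=1$.

For $N>1$, the $E$-th derivative of $e^{-q_N}g$ has the same form, with $N-1$ terms and coefficients of degree less than $2E$. If this derivative vanishes identically, then $e^{-q_N}g$ is a nonzero polynomial of degree less than $E$, and we are done. Otherwise, by induction and Rolle's theorem, $g$ has fewer than $E+(2^{N-1}-1)2E=(2^N-1)E$ zeros.

Now let $d>1$, and choose $y=(y',y_d)$ with $g(y)\ne0$. The case $d=1$, applied to $g(y',\cdot)$, shows that $g(\cdot,s)\equiv0$ for at most $2^N$ values of $s$. These values contribute at most $2^NH^{d-1}$ zeros. By induction, the other values $s\in S_d$ contribute at most $H(d-1)2^NH^{d-2}$ zeros. ∎

**Proposition 9.** *Let $\mathcal L=L\mathbb Z^d$ and let $K\subset[-\sigma,\sigma]^d$ be compact. Let $n$ be the largest number of points of $K$ in one coset of $(2\pi/L)\mathbb Z^d$. Put*
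$$
\mu=d\,2^N(1+\sigma L/\pi)^{d-1},\qquad s=Nd(d+3)/2.
$$
*If $F$ is generic and*
$$
M\ge n/N+\mu+s, \tag{8}
$$
*then $\Lambda=F+L\mathbb Z^d$ satisfies (2) for all $p\in[1,\infty]$ and any $N$ distinct real quadratic forms.*

*Proof.* Take $m_l=e^{-q_l}$, $l\le N$, in Lemma 3. By Lemmas 3(i) and 5, it suffices to show that all the spaces $\mathcal N(\Gamma)$ are zero. By (P4), it suffices to fix $\theta\in\mathbb R^d$ and show that the system
$$
\sum_{k\in S}c_k\beta_l(k)z_j^k=0,\qquad l\le N,\ j\le M, \tag{9}
$$
has only the zero solution. Here
$$
\beta_l(k)=\exp\big(q_l(\theta)-q_l(\theta+2\pi k/L)\big).
$$
Let $V_j\subset\mathbb C^S$ be the solution space of the equations involving $z_1,\dots,z_j$. Thus $V_0=\mathbb C^S$ has dimension at most $n$. Suppose that $V_M\ne0$.

*Step 1: at most $s$ indices are bad.* The exponent in $\beta_l(k)$ is a polynomial in $k$ of degree at most $2$ with no constant term. It has $d(d+3)/2$ coefficients. Let $\mathbb F_0$ be the field generated over $\mathbb Q$ by the exponentials of all these coefficients, for $l\le N$. Then $\mathbb F_0$ has transcendence degree at most $s$, and it contains $\beta_l(k)$ for all $l$ and all $k\in\mathbb Z^d$.

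Let $\mathbb F_j$ be obtained from $\mathbb F_{j-1}$ by adjoining the $d$ coordinates of $z_j$. Call $j$ *good* if these coordinates are algebraically independent over $\mathbb F_{j-1}$, and *bad* otherwise. Transcendence degree is additive in towers, and $F$ is generic. Hence
$$
dM\le\operatorname{trdeg}_{\mathbb Q}\mathbb F_M\le s+dM-\#\{\text{bad }j\}.
$$
So at most $s$ indices are bad.

*Step 2: a good index lowers the dimension by at least $1$, and by $N$ if $\dim V_{j-1}>\mu$.* Let $j$ be good, and put $m=\dim V_{j-1}\ge1$. Order $\mathbb Z^d$ lexicographically. The *leading index* of a nonzero vector $c\in\mathbb C^S$ is the largest $k$ with $c_k\ne0$.

The space $V_{j-1}$ is defined by linear equations over $\mathbb F_{j-1}$. By Gaussian elimination it has a basis $c^1,\dots,c^m$ with entries in $\mathbb F_{j-1}$, distinct leading indices $k_1,\dots,k_m$, and leading entries $1$. Define Laurent polynomials in $Z=(Z_1,\dots,Z_d)$ over $\mathbb F_{j-1}$ by
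$$
P_{la}(Z)=\sum_{k\in S}c^a_k\beta_l(k)Z^k,\qquad l\le N,\ a\le m.
$$
Then
$$
\dim V_{j-1}-\dim V_j=\operatorname{rank}\big(P_{la}(z_j)\big).
$$
The leading term of $P_{la}$ is $\beta_l(k_a)Z^{k_a}\ne0$. Since $j$ is good, $P_{la}(z_j)\ne0$, so the rank is at least $1$.

Now let $m>\mu$. We claim that the real $N\times m$ matrix $(\beta_l(k_a))$ has rank $N$. Otherwise some nontrivial real combination $g$ of the functions $e^{-q_l}$ vanishes at the $m$ points $\theta+2\pi k_a/L$. These points lie in a product of sets with at most $1+\sigma L/\pi$ elements each. Also $g\not\equiv0$: choose $\xi$ at which the values $q_l(\xi)$ are distinct, and compare growth rates along the ray through $\xi$. Lemma 8 then gives $m\le\mu$, a contradiction.

After relabelling, we may therefore assume $\det(\beta_l(k_a))_{l,a\le N}\ne0$. The lexicographic order is compatible with addition, so this number is the coefficient of $Z^{k_1+\dots+k_N}$ in $\det(P_{la}(Z))_{l,a\le N}$. The latter determinant is thus a nonzero Laurent polynomial over $\mathbb F_{j-1}$. It does not vanish at $z_j$, because $j$ is good. So the rank is $N$.

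*Step 3: counting.* Since $V_M\ne0$, the total drop in dimension is less than $n$. So fewer than $n/N$ good indices have $\dim V_{j-1}>\mu$. For the other good indices, the numbers $\dim V_{j-1}$ are distinct integers in $[1,\mu]$, so there are at most $\mu$ of them. Adding the bad indices gives $M<n/N+\mu+s$, contrary to (8). ∎

## 5. Proof of Theorem 2

### Part (a)

Call $v:\mathbb Z^d\to\mathbb R^d$ periodic if it is $L\mathbb Z^d$-periodic for some $L\in\mathbb N$. Let $X$ be the closure, in the supremum norm, of the set of periodic $v$ with $\|v\|_\infty<\delta$. This is a complete metric space. For $v\in X$, the set $\Lambda_v=\{k+v(k):k\in\mathbb Z^d\}$ has separation at least $1-2\delta$. We show that a residual set of $v\in X$ has the required property.

Fix the following data:

- an integer $N\ge1$;
- a nonempty finite union $K$ of closed dyadic cubes with $|K|<(2\pi)^dN$;
- a compact set $\mathcal P$ of $N$-tuples $\mathbf q=(q_1,\dots,q_N)$ of distinct real quadratic forms.

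Put
$$
c(v,\mathbf q)=\inf\Big\{\sum_l\|e^{-q_l(D)}f\|_{\infty,\Lambda_v}:\ f\in PW^\infty_K,\ \|f\|_\infty=1\Big\},
$$
$$
\mathcal O(N,K,\mathcal P)=\{v\in X:\ c(v,\mathbf q)>0\text{ for all }\mathbf q\in\mathcal P\}.
$$

*The set $\mathcal O$ is open.* The kernel of $e^{-q}$ is a Schwartz function that depends continuously on $q$. For two such kernels $\varphi,\varphi'$ and $\|f\|_\infty=1$,
$$
|\varphi*f(k+v(k))-\varphi'*f(k+v'(k))|\le\|\varphi-\varphi'\|_1+\|\nabla\varphi\|_1\|v-v'\|_\infty.
$$
So $c$ is jointly continuous. Since $\mathcal P$ is compact, $\mathcal O$ is open.

*The set $\mathcal O$ is dense.* Let $v$ be periodic with $\|v\|_\infty<\delta$, and let $L$ be a large multiple of its period. Then $\Lambda_v=F+L\mathbb Z^d$ with $M=\#F=L^d$.

The cubes of side $2\pi/L$ centred at the points of $K$ in one coset of $(2\pi/L)\mathbb Z^d$ have disjoint interiors and lie in $K_{\pi\sqrt d/L}$. Hence, in the notation of Proposition 9, $n\le(|K|+o(1))(L/2\pi)^d$. Also $\mu+s=O(L^{d-1})$. Therefore
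$$
n/N+\mu+s\le\Big(\frac{|K|}{(2\pi)^dN}+o(1)\Big)L^d<M
$$
for large $L$. An arbitrarily small $L\mathbb Z^d$-periodic change of $v$ makes $F$ generic. By Proposition 9, the changed $v$ lies in $\mathcal O$.

*Conclusion.* There are countably many pairs $(N,K)$. For each $N$, the $N$-tuples of distinct forms make up an open subset of a finite-dimensional space, so countably many compact sets $\mathcal P$ exhaust them. By Baire's theorem, some $v\in X$ lies in all the corresponding sets $\mathcal O(N,K,\mathcal P)$.

Now let $K'$ be any compact set with $|K'|<(2\pi)^dN$. Since $|K'_\eta|\to|K'|$ as $\eta\to0$, some $K'_\eta$ lies in one of the dyadic sets $K$ above. So (3) holds on $K'_\eta$ for $\Lambda_v$ and any $N$ distinct forms. Lemma 5 and (P1) give (2) on $K'$ for every $p$. ∎

Applying Theorem 6(b) with $\nu$ a counting measure shows that this set has $\sigma_*=\infty$ in both cases (D) and (H).

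### Part (b)

We may assume $|K|>0$. Let $\hat g_l=1_Ke^{-q_l}$ and $g_{l,\lambda}=g_l(\cdot-\lambda)$. Then $e^{-q_l(D)}f(\lambda)=\langle f,g_{l,\lambda}\rangle$, so (2) says that $(g_{l,\lambda})$ is a frame for $PW^2_K$.

Let $(\tilde g_{l,\lambda})$ be the canonical dual frame. It is bounded in $L^2$, and $0\le\langle g_{l,\lambda},\tilde g_{l,\lambda}\rangle\le1$. The reproducing kernel of $PW^2_K$ at any point $x$ has squared norm $|K|/(2\pi)^d$. Expanding this kernel in the frame gives
$$
\sum_{l,\lambda}g_{l,\lambda}(x)\overline{\tilde g_{l,\lambda}(x)}=\frac{|K|}{(2\pi)^d},\qquad\sum_{l,\lambda}|\tilde g_{l,\lambda}(x)|^2\le C.
$$

Integrate the first identity over a ball $B$ of radius $R\ge1$. For $\lambda\in B$, write $\int_B=\int_{\mathbb R^d}-\int_{B^c}$ and use $\#(\Lambda\cap B)\le C|B|$. For $\lambda\notin B$, use the second estimate above. The Cauchy–Schwarz inequality gives
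$$
\frac{|K|}{(2\pi)^d}|B|\le N\,\#(\Lambda\cap B)+C|B|^{1/2}E^{1/2},
$$
where
$$
E=\sum_l\Big(\sum_{\lambda\in\Lambda\cap B}\int_{B^c}|g_{l,\lambda}|^2+\sum_{\lambda\in\Lambda\setminus B}\int_B|g_{l,\lambda}|^2\Big).
$$

Since $\Lambda$ is u.d., the number of $\lambda\in\Lambda$ for which exactly one of $\lambda$ and $\lambda+x$ lies in $B$ is at most $C|B|\min(1,(1+|x|)/R)$. Hence
$$
\frac E{|B|}\le C\sum_l\int|g_l(x)|^2\min\Big(1,\frac{1+|x|}R\Big)dx.
$$
The right side tends to $0$ as $R\to\infty$ and does not depend on the centre of $B$. Dividing the earlier inequality by $|B|$ and letting $R\to\infty$ gives $|K|/(2\pi)^d\le N D^-(\Lambda)$. ∎
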